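\documentclass[11pt]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wo}{{\underline{w_0}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tp}{\mathrm{top}}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title{String parameters and highest terms: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group. A theorem of Kaveh identifies the string parameters of a section of a line bundle on $G/B$ with the exponent of its highest term in Bott-Samelson coordinates, and so realizes string polytopes as Newton-Okounkov bodies. We give a short proof, for every dominant weight, every reduced decomposition of the longest element and every nonzero section. It consists of a limit in $\SL(2,\CC)$, an induction along the reduced decomposition and an expansion of exponentials. It uses no Demazure modules, Schubert varieties or special bases. Crystal bases enter only in the corollaries whose statements involve them.
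\end{abstract}

\maketitle

\noindent{\it Key words:} string parametrization, highest term valuation, perfect basis, flag variety, Newton-Okounkov body.\\

\noindent{\it Subject Classification:} 14M15, 17B10, 05E10.

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $G$ be a connected complex reductive group and $V_\lambda$ its irreducible module of highest weight $\lambda$. The purpose of this note is to prove the main theorem of Kaveh's paper \cite{Kaveh} from basic facts about roots and highest weights.

The theorem compares two ways of attaching $N=\dim(G/B)$ integers to a nonzero vector $\sigma\in V_\lambda^*\cong H^0(G/B,L_\lambda)$. Both depend on a reduced decomposition $\wo=(\alpha_{i_1},\ldots,\alpha_{i_N})$ of the longest element of the Weyl group. For the first, put $\sigma_0=\sigma$ and
\begin{equation}\label{equ-string}
a_k=\max\{a\mid F_{\alpha_{i_k}}^a\sigma_{k-1}\neq0\},\qquad \sigma_k=F_{\alpha_{i_k}}^{a_k}\sigma_{k-1}\qquad(1\le k\le N),
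\end{equation}
where the $F_\alpha$ are the lowering operators. This gives the {\it string parameters} $\iota_\wo(\sigma)=(a_1,\ldots,a_N)$. For the second, divide $\sigma$ by a lowest weight section $\tau_\lambda$ and write the quotient $f_\sigma$ as a polynomial in Bott-Samelson coordinates. Its lexicographically highest exponent is $-v_\wo(f_\sigma)$, where $v_\wo$ is a valuation on $\CC(G/B)$. We prove the following (Theorem \ref{th-main} and Corollaries \ref{cor-basis} and \ref{cor-polytope}).

\begin{THM}[{Kaveh \cite[Theorem 1, Theorem 4.1, Corollary 4.2]{Kaveh}}]\label{THM-main}
Every nonzero $\sigma\in V_\lambda^*$ satisfies
$$\iota_\wo(\sigma)=-v_\wo(f_\sigma).$$
On the dual crystal basis both sides equal the string parametrization defined by the Kashiwara operators. The map $x\mapsto -x$ carries the string polytope $\Delta_\wo(\lambda)$ onto the Newton-Okounkov body of $L_\lambda$ with respect to $v_\wo$ and $\tau_\lambda$.
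\end{THM}

Expanding $f_\sigma$ shows at once that none of its exponents exceeds $\iota_\wo(\sigma)$. The difficulty is to see that this exponent occurs, which amounts to saying that $\sigma_N$ does not vanish on the highest weight vector of $V_\lambda$. We do this by following the annihilator of $\sigma_k$ as $k$ grows (Theorem \ref{th-annihilator}).

\begin{THM}\label{THM-ann}
The vector $\sigma_k$ is killed by $F_\beta$ for every positive root $\beta$ that $s_{\alpha_{i_1}}\cdots s_{\alpha_{i_k}}$ makes negative. In particular $\sigma_N$ is a lowest weight vector.
\end{THM}

The idea is that, for $\alpha=\alpha_{i_k}$, the line $\CC\sigma_k$ is the limit of the lines $\CC\exp(tF_\alpha)\sigma_{k-1}$ as $t\to\infty$, while $\exp(tF_\alpha)$ tends to the reflection $s_\alpha$ modulo the upper triangular subgroup of $\SL(2,\CC)$. So each step reflects the root vectors found so far and adds $F_\alpha$ to them.

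We now describe earlier work. String parametrizations are due to Kashiwara \cite{Kashiwara-Demazure}, Berenstein and Zelevinsky \cite{BZ-string, BZ-CB} and Littelmann \cite{Littelmann}. The recursion \eqref{equ-string} for arbitrary vectors goes back to \cite{BZ-string} (see also \cite[Remark 4.11]{BG}). Kaveh overcomes the difficulty above in \cite[Section 3.3]{Kaveh}, by showing that the recursion is unchanged if one restricts successively to a chain of Schubert varieties. This rests on the existence of the canonical basis, its compatibility with Demazure modules and a lemma on Demazure crystals from \cite{Kashiwara-Demazure}. Fujita \cite{Fujita} extends the theorem to Bott-Samelson varieties using upper global bases. Fujita and Naito \cite{FN} and Fujita and Oya \cite{FO} treat related valuations on Schubert varieties, again by means of crystals and perfect bases. Fang, Fourier and Littelmann \cite{FFL} recover the string polytopes within their theory of essential monomials.

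The shortest previous route that we know combines the expansion of $f_\sigma$ with two results of crystal theory: a perfect basis exists, and maximal powers of the Kashiwara operators along $\wo$ take each of its elements to the lowest one. Theorem \ref{THM-ann} replaces both in the proof of the formula, and it yields the second as a by-product. Its last assertion is thus known through crystals. Our contribution is to strengthen that assertion to the intermediate steps $k$, where it has a direct inductive proof; we do not know a reference for this argument. The other ingredients are not new. The matrix identity in Lemma \ref{lem-reflection} is the classical Gauss decomposition. The expansion \eqref{equ-expansion} is the commutative case of Feigin's homomorphism (see \cite{Berenstein}) and also underlies \cite{FFL}. The deductions of Corollaries \ref{cor-basis} and \ref{cor-polytope} are the usual ones (compare \cite[Proposition 3.8, Corollary 4.2]{Kaveh}), and we give them in full.

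Section \ref{sec-background} recalls the definitions. The proof occupies Sections \ref{sec-annihilators} and \ref{sec-main}, and Section \ref{sec-example} illustrates it for $\SL(3,\CC)$.

\vspace{.3cm}
\noindent{\bf Notation:}
\begin{itemize}
\item[-] $T\subset B\subset G$ are a maximal torus and a Borel subgroup, and $U^-$ is the unipotent radical of the opposite Borel subgroup.
\item[-] $\Phi^+$ is the set of positive roots. For $\beta\in\Phi^+$, the elements $E_\beta,F_\beta\in\Lie(G)$ are Chevalley root vectors of weights $\beta$ and $-\beta$.
\item[-] For a simple root $\alpha$, the homomorphism $\rho_\alpha:\SL(2,\CC)\to G$ sends $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ to $\exp(tE_\alpha)$ and $\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$ to $\exp(tF_\alpha)$. The element $\dot s_\alpha=\rho_\alpha\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ represents the reflection $s_\alpha$.
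\item[-] $\wo=(\alpha_{i_1},\ldots,\alpha_{i_N})$ is a fixed reduced decomposition of the longest element $w_0$, and $y_k=s_{\alpha_{i_1}}\cdots s_{\alpha_{i_k}}$. Thus $y_0=e$ and $y_N=w_0$.
\item[-] $\Lambda$ is the weight lattice. For a dominant weight $\lambda$, we choose a highest weight vector $v_\lambda\in V_\lambda$ and a lowest weight vector $\tau_\lambda\in V_\lambda^*$ with $\langle\tau_\lambda,v_\lambda\rangle=1$. The vectors of $V_\lambda^*$ killed by every $F_\beta$, equivalently fixed by $U^-$, form the line $\CC\tau_\lambda$.
\end{itemize}

\section{The valuation and the string parametrization}\label{sec-background}
\subsection{The highest term valuation and its Newton-Okounkov body}
For $t\in\CC^N$ put
$$u(t)=\exp(t_1F_{\alpha_{i_1}})\cdots\exp(t_NF_{\alpha_{i_N}})\in U^-.$$
The map $t\mapsto u(t)B$ is the Bott-Samelson resolution of $G/B$ written in its standard chart (see \cite[Part II, Chapter 13]{Jantzen}). It is birational, so it identifies $\CC(G/B)$ with $\CC(t_1,\ldots,t_N)$. Order monomials lexicographically with $t_1>\cdots>t_N$. The {\it highest term valuation} $v_\wo$ takes the value $-a$ on a polynomial with highest monomial $t^a=t_1^{a_1}\cdots t_N^{a_N}$, and extends to quotients by $v_\wo(f/g)=v_\wo(f)-v_\wo(g)$.

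Let $L_\lambda$ be the pull-back of $\mathcal{O}(1)$ under $gB\mapsto[gv_\lambda]\in\mathbb{P}(V_\lambda)$. By the Borel-Weil theorem, pulling back linear forms identifies $V_\lambda^*$ with $H^0(G/B,L_\lambda)$. The value of $f_\sigma=\sigma/\tau_\lambda$ at $gB$ is then $\langle\sigma,gv_\lambda\rangle/\langle\tau_\lambda,gv_\lambda\rangle$. Since $U^-$ fixes $\tau_\lambda$, in our coordinates
\begin{equation}\label{equ-f}
f_\sigma(t)=\langle\sigma,u(t)v_\lambda\rangle=\langle u(t)^{-1}\sigma,v_\lambda\rangle.
\end{equation}
The {\it Newton-Okounkov body} $\Delta(R(L_\lambda))$ of the ring of sections $R(L_\lambda)$ is the closed convex hull of the points $v_\wo(\sigma/\tau_\lambda^k)/k$, where $k\ge1$ and $0\neq\sigma\in H^0(G/B,L_\lambda^{\otimes k})$.

\subsection{String parameters of a vector}
For a nonzero vector $\sigma$ in a finite dimensional $G$-module and a simple root $\alpha$, put
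$$\varphi_\alpha(\sigma)=\max\{a\mid F_\alpha^a\sigma\neq0\},\qquad F_\alpha^{\tp}\sigma=F_\alpha^{\varphi_\alpha(\sigma)}\sigma.$$
The {\it top vector} $F_\alpha^{\tp}\sigma$ is nonzero and is killed by $F_\alpha$. The recursion \eqref{equ-string}, which defines $\iota_\wo(\sigma)$, reads $\sigma_k=F_{\alpha_{i_k}}^{\tp}\sigma_{k-1}$.

\subsection{Perfect bases and string polytopes}\label{sec-perfect}
This subsection is needed only for the statements about crystal bases and polytopes.

\begin{Def}[Perfect basis]
A basis $\B$ of $V_\lambda^*$, together with maps $\tilde F_\alpha:\B\to\B\cup\{0\}$ indexed by the simple roots, is {\it perfect} if for all $b,b'\in\B$:
\begin{enumerate}
\item[(P1)] If $\varphi_\alpha(b)=0$ then $\tilde F_\alpha b=0$. If $\varphi_\alpha(b)=a>0$ then $F_\alpha b-c\tilde F_\alpha b\in\ker F_\alpha^{a-1}$ for some scalar $c\neq0$.
\item[(P2)] If $\tilde F_\alpha b=\tilde F_\alpha b'\neq0$ then $b=b'$.
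\end{enumerate}
Its {\it string parametrization} $\tilde\iota_\wo:\B\to\ZZ^N_{\ge0}$ is defined by \eqref{equ-string} with $\tilde F_\alpha$ in place of $F_\alpha$, where $\tilde F_\alpha0=0$.
\end{Def}

These conditions are a part of the usual axioms. The {\it dual crystal basis} $\B_\lambda^*$, that is, the dual of the canonical basis of $V_\lambda$ at $q=1$, satisfies them with its Kashiwara operators (\cite[Section 5]{Kashiwara-global}, \cite[Section 5]{BK}). In \cite{Kaveh} this property serves as the definition of those operators. Put $S_\lambda=\tilde\iota_\wo(\B^*_\lambda)$.

By \cite[Proposition 1.5]{Littelmann} (see also \cite{BZ-CB}), the pairs $(\lambda,a)$ with $\lambda$ dominant and $a\in S_\lambda$ are exactly the lattice points of a rational convex polyhedral cone $\mathcal{C}_\wo\subset(\Lambda\otimes\RR)\times\RR^N$. The {\it string polytope} is by definition the slice
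$$\Delta_\wo(\lambda)=\{a\in\RR^N\mid(\lambda,a)\in\mathcal{C}_\wo\}.$$

\section{Annihilators of top vectors}\label{sec-annihilators}
In this section $\sigma$ is any nonzero vector in a finite dimensional $G$-module. It need not be a weight vector.

\begin{Lem}\label{lem-reflection}
Let $\alpha$ be a simple root and $M\subset\Lie(G)$ a subspace stable under $\Ad(T)$ and $\ad(E_\alpha)$. If $M$ kills $\sigma$, then $\Ad(\dot s_\alpha)M$ kills $F_\alpha^{\tp}\sigma$.
\end{Lem}
\begin{proof}
For $t\neq0$ we have
$$\begin{pmatrix}t^{-1}&-1\\1&0\end{pmatrix}=\begin{pmatrix}1&0\\t&1\end{pmatrix}\begin{pmatrix}t^{-1}&-1\\0&t\end{pmatrix}.$$
Write the image of this identity under $\rho_\alpha$ as $g_t=\exp(tF_\alpha)\,b_t$. The element $b_t$ lies in $T\exp(\CC E_\alpha)$, so it preserves $M$. Hence for $\xi\in M$,
$$(\Ad(g_t)\xi)\exp(tF_\alpha)\,\sigma=\exp(tF_\alpha)\,(\Ad(b_t)\xi)\,\sigma=0.$$
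Multiply by $a!\,t^{-a}$, where $a=\varphi_\alpha(\sigma)$, and let $t\to\infty$. Then $g_t\to\dot s_\alpha$ and $a!\,t^{-a}\exp(tF_\alpha)\sigma\to F_\alpha^{\tp}\sigma$. Therefore $(\Ad(\dot s_\alpha)\xi)\,F_\alpha^{\tp}\sigma=0$.
\end{proof}

We use three standard facts (\cite[Section 10]{Humphreys}): a simple reflection $s_\alpha$ permutes $\Phi^+\setminus\{\alpha\}$; the root $y_{k-1}\alpha_{i_k}$ is positive because $\wo$ is reduced; and $w_0$ makes all positive roots negative. Put
$$\Phi_k=\{\beta\in\Phi^+\mid y_k\beta<0\}.$$

\begin{Th}\label{th-annihilator}
For $0\le k\le N$ and $\beta\in\Phi_k$ we have $F_\beta\sigma_k=0$. In particular $F_\beta\sigma_N=0$ for all $\beta\in\Phi^+$.
\end{Th}
\begin{proof}
We use induction on $k$, starting from $\Phi_0=\emptyset$. Let $k\geq 1$ and $\alpha=\alpha_{i_k}$, and let $M$ be the span of the $F_\beta$ with $\beta\in\Phi_{k-1}$. It is $T$-stable, and it kills $\sigma_{k-1}$ by the induction hypothesis.

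We check that $[E_\alpha,M]\subset M$. Let $\beta\in\Phi_{k-1}$. Since $y_{k-1}\alpha>0$, we have $\beta\neq\alpha$. So either $[E_\alpha,F_\beta]=0$, or $\beta-\alpha$ is a root and $[E_\alpha,F_\beta]$ has weight $-(\beta-\alpha)$. In the second case $\beta-\alpha$ is positive because $\alpha$ is simple, and $y_{k-1}(\beta-\alpha)=y_{k-1}\beta-y_{k-1}\alpha$ is negative. Thus $\beta-\alpha\in\Phi_{k-1}$, as required.

By Lemma \ref{lem-reflection}, the vector $\sigma_k=F_\alpha^{\tp}\sigma_{k-1}$ is killed by $F_\gamma$ for all $\gamma\in s_\alpha\Phi_{k-1}$. It is also killed by $F_\alpha$. This accounts for all of $\Phi_k$: if $\gamma\in\Phi_k\setminus\{\alpha\}$, then $s_\alpha\gamma>0$ and $y_{k-1}s_\alpha\gamma=y_k\gamma<0$, so $s_\alpha\gamma\in\Phi_{k-1}$. The last assertion follows from $\Phi_N=\Phi^+$.
\end{proof}

\section{Main result}\label{sec-main}

\begin{Th}\label{th-main}
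For every dominant weight $\lambda$ and every nonzero $\sigma\in V_\lambda^*$ we have $\iota_\wo(\sigma)=-v_\wo(f_\sigma)$.
\end{Th}
\begin{proof}
Expanding the exponentials in \eqref{equ-f} gives the finite sum
\begin{equation}\label{equ-expansion}
f_\sigma(t)=\sum_{m\in\ZZ_{\ge0}^N}\frac{(-t_1)^{m_1}\cdots(-t_N)^{m_N}}{m_1!\cdots m_N!}\,\bigl\langle F_{\alpha_{i_N}}^{m_N}\cdots F_{\alpha_{i_1}}^{m_1}\sigma,\,v_\lambda\bigr\rangle.
\end{equation}
Let $a=\iota_\wo(\sigma)$. Suppose $m>a$ lexicographically, and let $k$ be the first index at which they differ. Then $m_k>a_k$, so
$$F_{\alpha_{i_k}}^{m_k}\cdots F_{\alpha_{i_1}}^{m_1}\sigma=F_{\alpha_{i_k}}^{m_k}\sigma_{k-1}=0,$$
and $t^m$ does not occur in $f_\sigma$. For $m=a$ the pairing in \eqref{equ-expansion} is $\langle\sigma_N,v_\lambda\rangle$. By Theorem \ref{th-annihilator} the nonzero vector $\sigma_N$ is a multiple of $\tau_\lambda$, so this pairing is nonzero. Hence $t^a$ is the highest monomial of $f_\sigma$.
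\end{proof}

The remaining assertions of Theorem \ref{THM-main} are formal consequences.

\begin{Cor}\label{cor-basis}
Let $\B$ be a perfect basis of $V_\lambda^*$, for instance the dual crystal basis.
\begin{enumerate}
\item For all $b\in\B$ we have $\tilde\iota_\wo(b)=\iota_\wo(b)=-v_\wo(f_b)$.
\item The map $\tilde\iota_\wo$ is a bijection from $\B$ onto $\{-v_\wo(f_\sigma)\mid0\neq\sigma\in V_\lambda^*\}$.
\end{enumerate}
\end{Cor}
\begin{proof}
(1) Let $a=\varphi_\alpha(b)$. If $a>0$, then (P1) gives $F_\alpha^ab=cF_\alpha^{a-1}\tilde F_\alpha b$. The left side is nonzero and killed by $F_\alpha$. So $\tilde F_\alpha b\neq0$, $\varphi_\alpha(\tilde F_\alpha b)=a-1$, and $b$ and $\tilde F_\alpha b$ have proportional top vectors. By induction on $a$, the largest exponent $m$ with $\tilde F_\alpha^mb\neq0$ is $a$, and $\tilde F_\alpha^ab$ is proportional to $F_\alpha^{\tp}b$. Applying this $N$ times gives $\tilde\iota_\wo(b)=\iota_\wo(b)$. The second equality is Theorem \ref{th-main}.

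(2) Let $\tilde\iota_\wo(b)=(a_1,\ldots,a_N)$. By the proof of (1) and Theorem \ref{th-annihilator}, the basis element $\tilde F_{\alpha_{i_N}}^{a_N}\cdots\tilde F_{\alpha_{i_1}}^{a_1}b$ lies on the line $\CC\tau_\lambda$. It is therefore the same for all $b$, and (P2) shows that $\tilde\iota_\wo(b)$ determines $b$. Thus the polynomials $f_b$ have distinct highest monomials, and the highest monomial of any nonzero linear combination of them is one of these.
\end{proof}

\begin{Cor}\label{cor-polytope}
For every dominant weight $\lambda$ we have $\Delta_\wo(\lambda)=-\Delta(R(L_\lambda))$.
\end{Cor}
\begin{proof}
We have $L_\lambda^{\otimes k}\cong L_{k\lambda}$, and the $U^-$-fixed section $\tau_\lambda^k$ is a nonzero multiple of $\tau_{k\lambda}$. By Corollary \ref{cor-basis}(2), the body $-\Delta(R(L_\lambda))$ is the closed convex hull of $\bigcup_{k\ge1}\frac1kS_{k\lambda}$. Since $S_{k\lambda}=k\Delta_\wo(\lambda)\cap\ZZ^N$, this union is the set of rational points of the rational polytope $\Delta_\wo(\lambda)$. Its closed convex hull is $\Delta_\wo(\lambda)$.
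\end{proof}

\begin{Rem}[Schubert varieties]
The variant for a Schubert variety $X_w$ in \cite[Remark 4.6]{Kaveh} is a statement about Demazure crystals, and follows from Theorem \ref{th-main} once their description is granted. Choose $\wo$ with $w=y_\ell$. That description says that the $b\in\B_\lambda^*$ with $\tilde\iota_\wo(b)\in\ZZ^\ell\times\{0\}$ restrict to a basis of $H^0(X_w,L_\lambda)$ (\cite{Kashiwara-Demazure}, \cite{Littelmann}). For nonzero $\sigma$ in their span, the highest monomial $t^{\iota_\wo(\sigma)}$ of $f_\sigma$ involves only $t_1,\ldots,t_\ell$. Restriction to $X_w$ is the substitution $t_{\ell+1}=\cdots=t_N=0$, so this monomial remains the highest one.
\end{Rem}

\section{An example}\label{sec-example}
Take $G=\SL(3,\CC)$, with simple roots $\alpha,\beta$ and $\gamma=\alpha+\beta$. Let $F_\alpha,F_\beta,F_\gamma$ be the matrix units $e_{21},e_{32},e_{31}$, and let $V_\lambda=\CC^3$ with $v_\lambda=(1,0,0)$. The coordinate functions $x_1=\tau_\lambda$, $x_2$, $x_3$ form a basis of $V_\lambda^*$. The nonzero values of the lowering operators on this basis are
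$$F_\alpha x_2=-x_1,\qquad F_\beta x_3=-x_2,\qquad F_\gamma x_3=-x_1.$$
For $\wo=(\alpha,\beta,\alpha)$ and $\sigma=x_3$ the recursion runs as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & $a_k$ & $\sigma_k$ & $\Phi_k$\\ \hline
$1$ & $0$ & $x_3$ & $\{\alpha\}$\\ \hline
$2$ & $1$ & $-x_2$ & $\{\beta,\gamma\}$\\ \hline
$3$ & $1$ & $x_1$ & $\{\alpha,\beta,\gamma\}$\\ \hline
\end{tabular}
\end{center}

In each row $\Phi_k$ lists exactly the lowering operators that kill $\sigma_k$. At the second step $F_\alpha$ leaves the annihilator and its reflection $F_\gamma$ enters, which is why the induction has to keep track of non-simple roots. Since $u(t)v_\lambda=(1,\,t_1+t_3,\,t_2t_3)$, we get $f_\sigma=t_2t_3$, in agreement with $\iota_\wo(\sigma)=(0,1,1)$.

The same vector shows that Theorem \ref{th-main} is not a formal property of coordinates built from root subgroups. Replace $(\alpha,\beta,\alpha)$ by $(\alpha,\beta,\gamma)$. The product of exponentials is then an isomorphism $\CC^3\to U^-$, and $f_\sigma=t_3$ has exponent $(0,0,1)$. But the recursion gives $(0,1,0)$ and ends at $-x_2$, which is not a lowest weight vector.

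\begin{thebibliography}{99}

\bibitem{Berenstein} A. Berenstein, {\it Group-like elements in quantum groups, and Feigin's conjecture}, arXiv:q-alg/9605016.

\bibitem{BG} A. Berenstein and D. Grigoriev, {\it Valuations, bijections, and bases}, arXiv:2405.00470.

\bibitem{BK} A. Berenstein and D. Kazhdan, {\it Geometric and unipotent crystals II: from unipotent bicrystals to crystal bases}, Contemp. Math. 433 (2007), 13--88.

\bibitem{BZ-string} A. Berenstein and A. Zelevinsky, {\it String bases for quantum groups of type $A_r$}, I. M. Gelfand Seminar, Adv. Soviet Math. 16, Part 1 (1993), 51--89.

\bibitem{BZ-CB} A. Berenstein and A. Zelevinsky, {\it Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. 143 (2001), 77--128.

\bibitem{FFL} X. Fang, G. Fourier and P. Littelmann, {\it Essential bases and toric degenerations arising from birational sequences}, Adv. Math. 312 (2017), 107--149; arXiv:1510.02295.

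\bibitem{Fujita} N. Fujita, {\it Newton-Okounkov bodies for Bott-Samelson varieties and string polytopes for generalized Demazure modules}, arXiv:1503.08916.

\bibitem{FN} N. Fujita and S. Naito, {\it Newton-Okounkov convex bodies of Schubert varieties and polyhedral realizations of crystal bases}, Math. Z. 285 (2017), 325--352; arXiv:1603.01346.

\bibitem{FO} N. Fujita and H. Oya, {\it A comparison of Newton-Okounkov polytopes of Schubert varieties}, J. London Math. Soc. (2) 96 (2017), 201--227; arXiv:1610.08783.

\bibitem{Humphreys} J. E. Humphreys, {\it Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem{Jantzen} J. C. Jantzen, {\it Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{Kashiwara-global} M. Kashiwara, {\it Global crystal bases of quantum groups}, Duke Math. J. 69 (1993), 455--485.

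\bibitem{Kashiwara-Demazure} M. Kashiwara, {\it The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. 71 (1993), 839--858.

\bibitem{Kaveh} K. Kaveh, {\it Crystal bases and Newton-Okounkov bodies}, Duke Math. J. 164 (2015), 2461--2506; arXiv:1101.1687.

\bibitem{Littelmann} P. Littelmann, {\it Cones, crystals, and patterns}, Transform. Groups 3 (1998), 145--179.

\end{thebibliography}
\end{document}
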